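\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rhom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ten}{\otimes}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\baselineskip=15pt
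\title[Rigid objects and orbits]{Rigid objects and orbits in the integral cluster category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Scherotzke stated two main theorems on the cluster category
of an acyclic quiver over a principal ideal domain. We show that the
first, which identifies it with an orbit category, is false in general:
it holds exactly when the ring is a field or the quiver has no arrows.
We give a short proof of the second in full generality: the rigid
indecomposable objects are the same over all principal ideal domains,
and mutation is transitive.
\end{abstract}

\maketitle

\section{Introduction}

The cluster category of an acyclic quiver over a field was defined in
\cite{BMRRT} as an orbit category of the derived category, cf.\ also
\cite{CCS} for type $A$. It is triangulated by \cite{Keller05}, and
Amiot \cite{Amiot} realized it as a quotient of the perfect derived
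category of a Ginzburg dg algebra \cite{Ginzburg}.

Both constructions make sense for an acyclic quiver $Q$ over a
principal ideal domain $R$. They yield an orbit category
$\cc^{orb}_{RQ}$ and a triangulated category $\cc_{RQ}$, the integral
cluster category, which arose in work on quantum cluster algebras
\cite{Qin}. Keller and Scherotzke \cite{KS} state two main results
about them. The first says that the canonical functor
\[
\cc^{orb}_{RQ} \longrightarrow \cc_{RQ}
\]
is an equivalence. The second says that each rigid indecomposable
object of $\cc_{RQ}$ comes from a rigid lattice or a shifted
projective module, that reduction to a field is bijective on these
objects, and that they are all reached by mutation.

The first statement cannot be proved as it stands, because it is false.
We show that the functor is an equivalence \emph{if and only if $R$ is
a field or $Q$ has no arrows} (Theorem~\ref{orbit}). In all other
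cases, for instance for $R=\Z$ and $Q$ of type $A_2$, the orbit
category has no triangulated structure compatible with that of the
derived category. Example~\ref{kronecker} is a counterexample which
can be checked in a few lines. What remains true in general is that the
functor is fully faithful, that its image contains all rigid objects,
and that each object is the cone on a morphism of the image.

We prove the second statement in full (Theorems~\ref{rigid} and
\ref{mutation}). The only earlier argument known to us is that of
\cite{KS}. It uses a fundamental domain, resolutions by the initial
cluster-tilting object, a comparison with the module category and the
action of the Serre functor on lattices. Its first step is incorrect
(Remark~\ref{error}), and our proof needs none of the four. The point
is that, by duality, the torsion of $\Ext^2(X,X)$ is determined by that
of $\Ext^1(X,X)$. So a rigid object stays rigid modulo each prime,
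where it is known, and it suffices to lift an isomorphism. From the
literature we use three results which are also used in \cite{KS}: the
Calabi--Yau property of the Ginzburg algebra \cite{Keller11}, the
theory over a field, and Crawley-Boevey's theorem on exceptional
lattices \cite{CB96}.

Several of the ideas have antecedents. Our proof of full faithfulness
is a condensed form of the one in \cite{KS}, and our duality formula is
an integral, non-functorial version of Amiot's $2$-Calabi--Yau property
\cite{Amiot}. Rigid modules and two-term silting complexes are studied
through their fibres in \cite{CB96,GLS,CB24,IK}. Here the objects are
not known in advance to come from complexes of modules. Cones on
inhomogeneous morphisms already serve as counterexamples in
\cite[Section~3]{Keller05}. For algebras of global dimension two over
a field, Amiot and Oppermann \cite{AO} related the image of the derived
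category to gradability, and this is the obstruction we use.

In the second section, we fix notation and record two computations. In
the third, we describe the morphisms of $\cc_{RQ}$ as a colimit and
deduce the embedding, the duality and a universal coefficient sequence.
The fourth section classifies the rigid objects and the fifth treats
mutation. In the last section, we decide when the embedding is dense.

\section{The Ginzburg algebra and the orbit category}

Throughout, $R$ is a principal ideal domain with field of fractions
$K$, and $Q$ is a finite quiver without oriented cycles. We put $A=RQ$
and $V^\vee=\rhom_R(V,R)$. Modules are right modules, and a
\emph{lattice} is an $A$-module which is free of finite rank over $R$.
We put $P_i=e_iA$ and view an arrow $i\to j$ as an element of
$e_jAe_i=\Hom_A(P_i,P_j)$. The symbols $\Hom_A$ and $\Hom_\Gamma$ refer
to derived categories. In these, $\Sigma$ is the suspension and
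$D^{\le m}$, $D^{\ge m}$ consist of the objects with homology in the
indicated degrees.

The \emph{Ginzburg algebra} $\Gamma$ is the graded path algebra over
$R$ of the quiver obtained from $Q$ by adding an arrow
$\alpha^*:j\to i$ of degree $-1$ for each $\alpha:i\to j$ and a loop
$t_i$ of degree $-2$ at each vertex. Its differential is given by
$d\alpha=d\alpha^*=0$ and
$dt_i=e_i\sum_\alpha[\alpha,\alpha^*]e_i$. The paths containing exactly
one new arrow span a complex $\Theta$ of projective $A$-bimodules in
degrees $-2$ and $-1$, and $\Gamma=T_A(\Theta)$. The complex
$\Sigma^{-2}\Theta$ is the bimodule dual of the standard resolution of
$A$. Thus $\Gamma$ is the $3$-Calabi--Yau completion of $A$. By
\cite[Theorem~4.8]{Keller11}, it is perfect over
$\Gamma^e=\Gamma\ten_R\Gamma^{op}$ and
\begin{equation}\label{cy}
\rhom_{\Gamma^e}(\Gamma,\Gamma^e)\cong\Sigma^{-3}\Gamma
\quad\text{in } D(\Gamma^e).
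\end{equation}

Let $S=?\ten^L_AA^\vee$ be the Serre functor and $F=?\ten_A\Theta$. We
have
\[
\Sigma^{-2}\Theta\ten_AA^\vee\cong\rhom_{A^e}(A,\Hom_R(A,A))\cong A,
\]
and likewise with the factors exchanged. So $F$ is quasi-inverse to
$\Sigma^{-2}S$. The \emph{orbit category} $\co=\cc^{orb}_{RQ}$ has the
objects of $\per(A)$ and the morphisms
\[
\co(X,Y)=\bigoplus_{w\in\Z}\Hom_A(X,F^wY).
\]
We call $w$ the \emph{weight}. Weights add under composition.

\begin{lemma}\label{weights}
(1) We have $\co(P_i,\Sigma P_j)=0$ and
\begin{align*}
\co(P_i,\Sigma^{-1}P_j)&=e_jH^{-1}(\Theta)e_i &&\text{in weight } 1,\\
\co(P_i,P_j)&=e_jAe_i &&\text{in weight } 0,\\
\co(P_i,\Sigma^2P_j)&=(e_iAe_j)^\vee &&\text{in weight } -1.
\end{align*}

(2) For a lattice $M$, only finitely many weights occur in $\co(M,M)$,
and they are non-negative.
\end{lemma}

\begin{proof}
By the shape of $\Theta$, the functor $F$ takes $D^{\le m}$ to
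$D^{\le m-1}$, and $F^{-1}=\rhom_A(\Theta,?)$ takes $D^{\ge m}$ to
$D^{\ge m+1}$. This gives (2), since $M$ is perfect. As
$F^{-1}A=\Sigma^{-2}A^\vee$, it also gives $F^wA\in D^{\le -w}$ and
$F^{-w}A\in D^{\ge w+1}$ for $w\ge1$, whence (1).
\end{proof}

Let $\cn\subset D(\Gamma)$ consist of the dg modules which are perfect
over $R$, that is, whose total homology is finitely generated. Since
$\Gamma$ is perfect as a bimodule, each $N\in\cn$ lies in the thick
subcategory generated by $N\ten^L_R\Gamma$. So
$\cn\subset\per(\Gamma)$, and the \emph{integral cluster category} is
\[
\cc=\cc_{RQ}=\per(\Gamma)/\cn.
\]
We write $\pi:\per(A)\to\cc$ for the triangle functor induced by
$?\ten^L_A\Gamma$ and put $T=\pi A$.

The components of $\Gamma$ vanish in positive degrees and have finite
rank, because $Q$ is acyclic. Hence the morphism modules of
$\per(\Gamma)$ are finitely generated over $R$. In particular, if $X$
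is perfect, then $\tau_{>m}X$ lies in $\cn$, so that $\tau_{\le m}X$ is
perfect and isomorphic to $X$ in $\cc$.

\begin{lemma}\label{3cy}
For $N\in\cn$ and $Y\in\per(\Gamma)$, we have
\[
\Hom_\Gamma(N,\Sigma^3Y)\cong\Hom_R(\Hom_\Gamma(Y,N),R)\oplus
\Ext^1_R(\Hom_\Gamma(Y,\Sigma N),R).
\]
\end{lemma}

\begin{proof}
Using in turn that $N$ is perfect over $R$, formula \eqref{cy}, and
that $Y$ is perfect over $\Gamma$, we get
\begin{align*}
\rhom_\Gamma(N,Y)&\cong\rhom_{\Gamma^e}(\Gamma,Y\ten^L_RN^\vee)\\
&\cong\Sigma^{-3}\,Y\ten^L_\Gamma N^\vee
\cong\Sigma^{-3}\bigl(\rhom_\Gamma(Y,N)^\vee\bigr).
\end{align*}
Now apply the universal coefficient formula
$H^0(V^\vee)\cong\Hom_R(H^0V,R)\oplus\Ext^1_R(H^1V,R)$.
\end{proof}

\section{Morphisms in the integral cluster category}

A \emph{tower} over $X\in\per(\Gamma)$ is a sequence
$\cdots\to X_1\to X_0=X$ of morphisms of $\per(\Gamma)$ with cones in
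$\cn$ such that, for each $m$, almost all $X_n$ lie in $D^{\le m}$. The
truncations $X_n=\tau_{\le -n}X$, $n\ge1$, provide an example.

\begin{lemma}\label{tower}
For each tower over $X$ and each $Y\in\per(\Gamma)$, the canonical map
$\colim_n\Hom_\Gamma(X_n,Y)\to\cc(X,Y)$ is bijective.
\end{lemma}

\begin{proof}
An object $N$ of $\cn$ has bounded homology, so
$\Hom_\Gamma(X_n,N)=0$ for large $n$. Write a morphism of $\cc$ as
$s^{-1}g$, where $g:X\to Y'$ and where $s:Y\to Y'$ has its cone in
$\cn$. For large $n$, the restriction of $g$ to $X_n$ factors through
$s$. This shows surjectivity. A morphism $X_n\to Y$ which vanishes in
$\cc$ factors through an object of $\cn$, so it vanishes further up the
tower. This shows injectivity.
\end{proof}

\begin{prop}\label{embedding}
The functor $\pi$ induces a fully faithful functor $\co\to\cc$. In
particular, it restricts to an equivalence $\add(A)\iso\add(T)$.
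\end{prop}

\begin{proof}
Let $X$ and $Y$ be bounded complexes of finitely generated projective
$A$-modules. The exact sequence
\[
0\to FX\ten_A\Gamma\to X\ten_A\Gamma\to X\to0
\]
gives an isomorphism $\pi F\iso\pi$, which defines the functor. It also
shows that the $F^nX\ten_A\Gamma$ form a tower. By Lemma~\ref{tower}
and adjunction,
\[
\cc(\pi X,\pi Y)=\colim_n\bigoplus_{l\ge0}\Hom_A(F^nX,F^lY).
\]
The transition maps are given by $F$, so the $n$th term is the part of
$\co(X,Y)$ of weight $\ge-n$ and the colimit is $\co(X,Y)$. The last
claim follows from Lemma~\ref{weights}.
\end{proof}

\begin{prop}\label{duality}
For $X,Y\in\cc$, the $R$-module $\cc(X,Y)$ is finitely generated, and
there is an isomorphism of $R$-modules
\[
\cc(X,\Sigma^2Y)\cong\Hom_R(\cc(Y,X),R)\oplus\Ext^1_R(\cc(Y,\Sigma X),R).
\]
\end{prop}

\begin{proof}
We claim that for each perfect $Z$, there is an $m$ such that
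\begin{equation}\label{low}
\Hom_\Gamma(Z,W)=0\quad\text{and}\quad\Hom_\Gamma(W,Z)\iso\cc(W,Z)
\end{equation}
for all perfect $W\in D^{\le m}$. The first property holds for
$Z=\Gamma$ and passes to shifts, cones and summands. By
Lemma~\ref{3cy}, it implies that $\Hom_\Gamma(N,Z)$ and
$\Hom_\Gamma(N,\Sigma Z)$ vanish for all $N\in\cn\cap D^{\le m}$, once
$m$ is small enough. Taking $N=\tau_{>-n}W$, we see that
$\Hom_\Gamma(W,Z)\to\Hom_\Gamma(\tau_{\le-n}W,Z)$ is bijective for all
$n$. So the second property follows from Lemma~\ref{tower}. As each
object is isomorphic in $\cc$ to its truncations $\tau_{\le m}$, we
obtain finite generation.

We now apply \eqref{low} twice. First we replace $Y$ by a truncation
such that
\[
\Hom_\Gamma(X,\Sigma^jY)=0\ \ (j=2,3),\qquad
\Hom_\Gamma(Y,\Sigma^jX)=\cc(Y,\Sigma^jX)\ \ (j=0,1).
\]
Then we choose a truncation triangle $X'\to X\to N\to\Sigma X'$ such
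that
\[
\Hom_\Gamma(Y,\Sigma^jX')=0\ \ (j=0,1,2),\qquad
\Hom_\Gamma(X',\Sigma^2Y)=\cc(X,\Sigma^2Y).
\]
The long exact sequences of this triangle give
\[
\cc(X,\Sigma^2Y)\cong\Hom_\Gamma(N,\Sigma^3Y),\qquad
\cc(Y,\Sigma^jX)\cong\Hom_\Gamma(Y,\Sigma^jN)\ \ (j=0,1),
\]
and the formula becomes that of Lemma~\ref{3cy}.
\end{proof}

A \emph{field over $R$} is a field $k$ with a ring homomorphism
$R\to k$. The functor $?\ten^L_Rk$ preserves perfection over the
Ginzburg algebra and over the ground ring. So it induces an $R$-linear
triangle functor $X\mapsto X_k$ from $\cc$ to $\cc_{kQ}$, which we call
\emph{reduction}. It commutes with $\pi$.

\begin{prop}\label{reduction}
For $X,Y\in\cc$, reduction induces an exact sequence
\[
0\to\cc(X,Y)\ten_Rk\to\cc_{kQ}(X_k,Y_k)\to\Tor_1^R(\cc(X,\Sigma Y),k)\to0.
\]
\end{prop}

\begin{proof}
Choose a tower $(X_n)$ over $X$. Then $(X_n\ten^L_Rk)$ is a tower over
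$X_k$. As $X_n$ is perfect, we have
\[
\rhom_{\Gamma\ten_Rk}(X_n\ten^L_Rk,\,Y\ten^L_Rk)\cong\rhom_\Gamma(X_n,Y)\ten^L_Rk.
\]
Take the colimit of the universal coefficient sequences of these
complexes and use Lemma~\ref{tower}.
\end{proof}

\section{Rigid objects and their reductions}

We put $\Ext^1(X,Y)=\cc(X,\Sigma Y)$ and call $X$ \emph{rigid} if
$\Ext^1(X,X)=0$.

\begin{lemma}\label{fibres}
An object $X$ is rigid if and only if $X_k$ is rigid for each field $k$
over $R$.
\end{lemma}

\begin{proof}
If $X$ is rigid, then $\cc(X,\Sigma^2X)\cong\Hom_R(\cc(X,X),R)$ by
Proposition~\ref{duality}. This module is torsion-free, so
$\Ext^1(X_k,X_k)=0$ by Proposition~\ref{reduction}. Conversely, if all
$X_k$ are rigid, then the finitely generated module $\Ext^1(X,X)$
vanishes modulo each maximal ideal, and so it is zero.
\end{proof}

Let us recall what is known over a field $k$. By
\cite[Section~2]{Amiot}, each object of $\cc_{kQ}$ is the cone on a
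morphism of $\add(T_k)$, and the objects $Y$ with $\Ext^1(T_k,Y)=0$ are
those of $\add(T_k)$. So the embedding of Proposition~\ref{embedding}
identifies $\cc_{kQ}$ with the category of \cite{BMRRT}. By Section~1
of that paper, it is a Krull--Schmidt category whose indecomposables
are, without repetition, the indecomposable $kQ$-modules and the
$\Sigma P_i$. The dimension of $\Ext^1$ is symmetric in its arguments.
For modules $M$ and $N$, its values on the pairs $(M,N)$,
$(\Sigma P_i,M)$ and $(\Sigma P_i,\Sigma P_j)$ are
\[
\dim\Ext^1_{kQ}(M,N)+\dim\Ext^1_{kQ}(N,M),\qquad\dim Me_i,\qquad0.
\]

A lattice is \emph{exceptional} if it has no self-extensions and its
endomorphism ring is $R$. Crawley-Boevey \cite{CB96}, cf.\ also
\cite[Theorems~A--C and Lemma~3.1]{CB24}, proved the following. The
rank vector is a bijection from the isomorphism classes of exceptional
lattices onto the real Schur roots of $Q$. For each field $k$ over $R$,
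the functor $?\ten_Rk$ maps these classes bijectively onto those of the
rigid indecomposable $kQ$-modules. For exceptional lattices $M$ and
$N$, the dimension of $\Ext^1_{kQ}(M\ten_Rk,N\ten_Rk)$ does not depend
on $k$.

\begin{defi}
An object of $\cc$ is \emph{standard} if it is isomorphic to $\pi M$
for an exceptional lattice $M$ or to $\Sigma\pi P_i$ for a vertex $i$.
\end{defi}

\begin{lemma}\label{standard}
(1) For each field $k$ over $R$, reduction is a bijection from the
isomorphism classes of standard objects onto those of the rigid
indecomposables of $\cc_{kQ}$. For standard objects $L$ and $L'$, the
dimension of $\Ext^1(L_k,L'_k)$ does not depend on $k$.

(2) A standard object $L$ is rigid, and there is an $R$-algebra
homomorphism $\eps:\cc(L,L)\to R$ with nilpotent kernel. In particular,
$L$ is indecomposable.
\end{lemma}

\begin{proof}
Part (1) combines the results just recalled, and rigidity follows by
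Lemma~\ref{fibres}. To construct $\eps$, we may assume that $L=\pi M$
for an exceptional lattice $M$. By Proposition~\ref{embedding} and
Lemma~\ref{weights}~(2), we can take the projection onto weight zero.
\end{proof}

\begin{theo}\label{rigid}
Each rigid object of $\cc_{RQ}$ is a finite direct sum of standard
objects, which are unique up to order and isomorphism. Thus the rigid
indecomposable objects are the standard ones. For each field $k$ over
$R$, reduction is a bijection from their isomorphism classes onto those
of the rigid indecomposable objects of $\cc_{kQ}$.
\end{theo}

\begin{proof}
By Lemma~\ref{standard} and the Krull--Schmidt property of $\cc_{KQ}$,
a sum $L$ of standard objects determines its summands through $L_K$.
So we only have to decompose a given rigid object $X$, and we may
assume that $R$ is not a field.

Let $p$ be a prime of $R$ and $k=R/p$. By Lemma~\ref{fibres}, the
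object $X_k$ is rigid. So there is a sum $L$ of standard objects with
$L_k\cong X_k$. Then $\Ext^1(L_k,X_k)=0$, and
Proposition~\ref{reduction} gives $\Ext^1(L,X)\ten_Rk=0$. Being
finitely generated, $\Ext^1(L,X)$ therefore has no $p$-torsion. By the
same proposition, the isomorphism $L_k\cong X_k$ lifts to a morphism
$f:L\to X$. Form a triangle
\[
C\stackrel{u}{\to}L\stackrel{f}{\to}X\to\Sigma C.
\]
We have $C_k=0$, hence $\cc(C,C)\ten_Rk=0$, hence $r\,1_C=0$ for some
$r\in R$ prime to $p$. This has two consequences. First, $C_K=0$ and so
$L_K\cong X_K$, which shows that $L$ does not depend on $p$. Second,
$ru=0$, so that $r\,1_L$ factors through $X$.

If $L=0$, then $X\cong\Sigma C$, so the annihilator of $1_X$ lies in no
maximal ideal and $X=0$. Otherwise, let $L'$ be a standard summand of
$L$ and consider the bilinear form
\[
\cc(X,L')\times\cc(L',X)\to R,\qquad(g,h)\mapsto\eps(gh).
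\]
For each prime $p$, it takes a value $r$ prime to $p$. By the Smith
normal form, it takes the value $1$. If $\eps(gh)=1$, then $gh$ is
invertible, and so $X\cong L'\oplus X'$, where $X'$ is the cone on $h$.
We conclude by induction on the number of indecomposable summands of
$X_K$.
\end{proof}

\begin{cor}\label{free}
If $X$ and $Y$ are rigid, then $\cc(X,Y)$ is free over $R$ and
$\cc(X,Y)\ten_Rk\iso\cc_{kQ}(X_k,Y_k)$ for each field $k$ over $R$.
\end{cor}

\begin{proof}
Both $X$ and $\Sigma^{-1}Y$ are sums of standard objects. By
Proposition~\ref{reduction} and Lemma~\ref{standard}, we get
\[
\dim\bigl(\cc(X,Y)\ten_Rk\bigr)\le\dim\cc_{kQ}(X_k,Y_k)
=\dim\cc_{KQ}(X_K,Y_K)=\rank\cc(X,Y)
\]
for all $k$. So there is no torsion and equality holds.
\end{proof}

\section{Mutation}

Let $n$ be the number of vertices of $Q$. As in \cite{KS}, a
\emph{cluster-tilting object} is a rigid sum of $n$ pairwise
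non-isomorphic indecomposables. Two such objects are related by a
\emph{mutation} if they share exactly $n-1$ summands. The two remaining
summands then form an \emph{exchange pair}.

\begin{theo}\label{mutation}
(1) For each field $k$ over $R$, reduction is a bijection between the
isomorphism classes of cluster-tilting objects of $\cc_{RQ}$ and of
$\cc_{kQ}$. It preserves and reflects mutations.

(2) Each cluster-tilting object arises from $T$ by iterated mutation,
and each rigid indecomposable is a summand of such an object.

(3) Two rigid indecomposables $X$ and $Y$ form an exchange pair if and
only if $\Ext^1(X,Y)$ has rank one.
\end{theo}

\begin{proof}
By Corollary~\ref{free}, a sum of standard objects is rigid if and only
if its reduction to $k$ is rigid. So (1) follows from
Theorem~\ref{rigid}. Over an algebraically closed field, (2) and (3)
hold by \cite[Section~3 and Theorem~7.5]{BMRRT}, cf.\ also
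\cite{HU,Hubery}. We take for $k$ an algebraic closure of $K$ and
transfer them to $R$ using (1) and Corollary~\ref{free}.
\end{proof}

\section{The image of the orbit category}

We call a triangulated structure on $\co$ \emph{compatible} if it makes
the projection $\per(A)\to\co$ into a triangle functor. The following
lemma and example use only the definition of $\co$.

\begin{lemma}\label{gradable}
Suppose that $\co$ has a compatible triangulated structure. Let $U$ be
an object such that $\co(U,\Sigma U)$ is torsion-free, let $\varphi$ be
a nilpotent element of $E=\co(U,U)$ and let $p$ be a prime of $R$. Then
the right $E$-module $E/(p-\varphi)E$ admits a grading compatible with
the weight grading of $E$.
\end{lemma}

\begin{proof}
Complete $f=p-\varphi$ to a triangle $U\to U\to Z\to\Sigma U$ of $\co$.
The suspension of $f$ is $p$ minus a nilpotent endomorphism. So it
divides a power of $p$ and acts injectively on $\co(U,\Sigma U)$. The
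long exact sequence yields $E/fE\cong\co(U,Z)$, and the right hand side
is graded by weight.
\end{proof}

\begin{example}\label{kronecker}
Let $R=\Z$ and let $Q$ be the Kronecker quiver with arrows
$a,b:1\to2$. Let $U$ be the cokernel of $b:P_1\to P_2$. It has rank one
at both vertices, with $a$ acting invertibly and $b$ by zero. From its
resolution, we get $SU\cong\Sigma(Ae_1/Ab)^\vee\cong\Sigma U$, so that
$FU\cong\Sigma U$. We also get $\Hom_A(U,U)=\Z$ and
$\Ext^1_A(U,U)\cong\Z$. Therefore
\[
E=\bigoplus_w\Ext^w_A(U,U)=\Z[\varphi]/(\varphi^2),
\]
with $\varphi$ of weight one, and $\co(U,\Sigma U)\cong E$ is
torsion-free. The module $E/(2-\varphi)E$ is $\Z/4$, with $\varphi$
acting by $2$. Any grading of the indecomposable group $\Z/4$ is
concentrated in one weight, which would force $\varphi$ to act by zero.
So $\co$ has no compatible triangulated structure.
\end{example}

For a general quiver, a cycle of five morphisms takes the place of the
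loop $\varphi$.

\begin{theo}\label{orbit}
The following are equivalent.
\begin{itemize}
\item[(i)] The embedding $\cc^{orb}_{RQ}\to\cc_{RQ}$ is an equivalence.
\item[(ii)] The category $\cc^{orb}_{RQ}$ has a compatible triangulated
structure.
\item[(iii)] The ring $R$ is a field or the quiver $Q$ has no arrows.
\end{itemize}
\end{theo}

\begin{proof}
Since $\pi$ is a triangle functor, (i) implies (ii).

Assume (ii) and suppose that there are a prime $p$ of $R$ and an arrow
$\alpha:i\to j$. Let $U$ be the sum of the objects
\[
U_1=\Sigma P_i,\quad U_2=\Sigma P_j,\quad U_3=P_i,\quad U_4=P_j,\quad
U_5=\Sigma^{-1}P_i.
\]
We read the index $a+1$ as $1$ when $a=5$. All shifts of the $\pi U_a$
are rigid. So $E=\co(U,U)$ and $\co(U,\Sigma U)$ are free over $R$, by
Proposition~\ref{embedding} and Corollary~\ref{free}. There is no path
from $j$ to $i$ in $Q$. Moreover, $\alpha^*$ is non-zero in
$H^{-1}(\Theta)$, because boundaries only involve paths of length at
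least two. Thus Lemma~\ref{weights} gives:
\begin{itemize}
\item[(a)] $\co(U_a,U_a)=R\,1_a$, where $1_a$ is the identity of $U_a$;
\item[(b)] $\co(U_a,U_{a+1})$ is non-zero and concentrated in weight
$w_a$, where $(w_1,\dots,w_5)=(0,1,0,1,-1)$;
\item[(c)] $\co(U_a,U_b)=0$ if $a>b$ and $(a,b)\ne(5,1)$.
\end{itemize}
Choose a homogeneous basis in each $\co(U_a,U_b)$ with $a\ne b$, and
let $\varphi_a$ be one of the basis elements of $\co(U_a,U_{a+1})$. Let
$I\subset E$ be the span of the chosen basis elements other than the
five $\varphi_a$.

We claim that a composition $U_a\to U_b\to U_c$ with $b\ne a$ and
$b\ne c$ vanishes whenever $c=a$ or $c=a+1$. By (c), one of the two
factors is zero, unless $c=a$ and $\{a,b\}=\{1,5\}$. In this case, the
composition is a scalar $r$. If $a=1$, then $r\varphi_1$ factors
through a morphism $U_5\to U_2$. If $a=5$, then $r\varphi_4$ factors
through a morphism $U_4\to U_1$. By (c), we get $r=0$ in both cases.

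It follows that $I$ is a homogeneous two-sided ideal. The algebra
$B=E/I$ has the basis formed by the $1_a$ and the $\varphi_a$, and all
products $\varphi_a\varphi_b$ vanish in $B$. The element
$\varphi=\sum_a\varphi_a$ of $E$ is nilpotent, since
$\varphi_1\varphi_5=0$ by (c). By Lemma~\ref{gradable}, the module
$E/(p-\varphi)E$ admits a grading. As $I$ is homogeneous, so does its
quotient $M=B/(p-\varphi)B$. Now
\[
M1_a=(R\,1_a\oplus R\,\varphi_a)\big/
\langle p\,1_a-\varphi_a,\ p\,\varphi_a\rangle\cong R/p^2.
\]
This $R$-module is indecomposable, so it is concentrated in a single
weight $d_a$. If $m_a$ denotes the class of $1_a$, we have
$m_{a+1}\varphi_a=p\,m_a\ne0$. Hence $d_a=d_{a+1}+w_a$ for all $a$.
Summing over $a$, we obtain $0=1$. So (ii) implies (iii).

Finally, assume (iii). We have seen in Section~4 that (i) holds over a
field. Suppose that $Q$ has no arrows. Then $A$ is hereditary and
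$F=\Sigma^2$, so $\Sigma^2T\cong T$. Put $G^jX=\cc(T,\Sigma^jX)$. For a
finitely generated $A$-module $M$, we have $G^0\pi M=M$ and
$G^1\pi M=0$. Given $X\in\cc$, choose a projective resolution
$0\to P'\to P\to G^0X\to0$. The corresponding morphism $\pi P\to X$
vanishes on $\pi P'$. So it extends to a morphism $\pi(G^0X)\to X$,
which $G^0$ takes to an isomorphism. Doing the same for $\Sigma X$, we
obtain a morphism
\[
\pi(G^0X\oplus\Sigma^{-1}G^1X)\to X
\]
which all $G^j$ take to isomorphisms. It is invertible, because $T$
generates $\cc$ as a thick subcategory. This proves (i).
\end{proof}

We keep the notation $G^jX=\cc(T,\Sigma^jX)$. For arbitrary $R$ and
$Q$, the following statement replaces the equivalence.

\begin{prop}\label{cones}
(1) An object $X$ of $\cc$ is the cone on a morphism of $\add(T)$ if
and only if $G^1X$ is torsion-free. Such an object lies in the
essential image of $\co$.

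(2) Each object of $\cc$ is the cone on the image of a morphism of
$\co$.
\end{prop}

\begin{proof}
By Lemma~\ref{weights}, we have $G^1T=0$ and $G^2T$ is free. If $X$ is
the cone on a morphism $T_1\to T_0$ of $\add(T)$, then $G^1X$ embeds
into $G^2T_1$ and is torsion-free. As the morphism comes from
$\add(A)$, the object $X$ is in the essential image of $\pi$.

For arbitrary $X$, choose a triangle $Y\to T_0\to X\to\Sigma Y$ with
$T_0\in\add(T)$ and $G^0T_0\to G^0X$ surjective. Then $G^1Y=0$, and
\[
0\to G^1X\to G^2Y\to G^2T_0
\]
is exact. If $G^1X$ is torsion-free, so is $G^2Y$.
Proposition~\ref{reduction} then gives $\Ext^1(T_k,Y_k)=0$, so that
$Y_k\in\add(T_k)$, for each field $k$ over $R$. By Lemma~\ref{fibres},
the object $Y$ is rigid, and by Theorem~\ref{rigid}, it lies in
$\add(T)$. This proves (1). For (2), we apply (1) to $Y$, which
satisfies $G^1Y=0$ whatever $X$ is.
\end{proof}

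\begin{rem}\label{error}
Let us locate the error in \cite{KS}, with the numbering of the
preprint of December 2010. In Corollary~4.3 there, the $\Ext^1$-term
contains $\Sigma^{-1}L$, where the universal coefficient formula gives
$\Sigma L$. The proof of Theorem~5.1 depends on this sign. Together
with Lemma~5.2, that theorem asserts that each object of $\cc$ is a
shift of the cone on a morphism of $\add(T)$. This fails even if $Q$ is
a single vertex: for a prime $p$ and $X=\pi(R/p\oplus\Sigma R/p)$, each
$G^jX$ is isomorphic to $R/p$, so no shift of $X$ satisfies the
condition of Proposition~\ref{cones}. The proofs of both main results,
Theorems~5.9 and 5.10 of \cite{KS}, rely on Theorem~5.1.
\end{rem}

\end{document}
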